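# A short proof of stationary reflection with the failure of SCH at $\aleph_{\omega_1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou and Sinapova proved that the singular cardinal hypothesis can fail at $\aleph_{\omega_1}$ while every stationary subset of $\aleph_{\omega_1+1}$ reflects. We give a short proof from the same hypothesis. It uses one closed forcing and one linear iterated ultrapower, and no Prikry-type forcing. It also gives simultaneous reflection of countably many stationary sets, which is optimal.

## 1. Introduction

A family of subsets of an ordinal $\Lambda$ *reflects simultaneously* if there is $\gamma<\Lambda$ of uncountable cofinality such that $S\cap\gamma$ is stationary in $\gamma$ for every $S$ in the family.

**Theorem.** *Assume GCH and that there are uncountably many supercompact cardinals. Then in some set-generic extension:*

1. *$\aleph_{\omega_1}$ is a strong limit cardinal and $2^{\aleph_{\omega_1}}=\aleph_{\omega_1+2}$;*
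2. *every countable family of stationary subsets of $\aleph_{\omega_1+1}$ reflects simultaneously.*

**Previous results.** Magidor [16] obtained stationary reflection at $\aleph_{\omega+1}$. Sharon [21] first combined reflection with the failure of SCH, at a large singular cardinal of countable cofinality. Ben-Neria, Hayut and Unger [3], and Gitik [12], did so at large singular cardinals of any cofinality. The result at $\aleph_\omega$ is due to Poveda, Rinot and Sinapova [20] and to [3].

Answering a question from [3], Benhamou and Sinapova [2] proved the Theorem for single stationary sets, with $2^{\aleph_{\omega_1}}>\aleph_{\omega_1+1}$. Theirs is the only previous proof that I know of. Oren [18] recently obtained (2) from GCH and a $\kappa^+$-supercompact cardinal $\kappa$, but that theorem does not include the failure of SCH.

**What is new.** The proof in [2] starts from Jirattikansakul's overlapping extender forcing with collapses [14]. It continues with a Prikry-type iteration whose conditions carry "strategies". It then proves the Prikry property for the iteration through a diagonalization game, and analyses term forcings and their quotients to preserve stationarity.

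None of these ingredients is used or cited in our proof. There are two simplifications.

* The necessary clubs are added *first*, by a directed closed forcing that uses ordinary closed bounded sets from the ground model (Section 3).
* The final model is obtained by adjoining explicit sets to an iterated ultrapower. A short covering argument and Bukovský's general characterization of generic extensions show that these sets are generic (Section 5). We never need to describe the forcing that adds them.

Beyond textbook forcing and extender theory, we use only Laver's indestructibility theorem and Bukovský's theorem.

The combination of (1) with countable simultaneous reflection is also new. It is optimal, since (1) implies that some $\aleph_1$ stationary subsets of $\aleph_{\omega_1+1}$ do not reflect simultaneously [19, Corollary 5.4].

**Borrowed ideas.** The overlapping extenders are Gitik's [11], and the arrangement of collapses is modelled on [14]. Working inside a decreasing sequence of iterates goes back to Bukovský [5] and Dehornoy [8]. The modification of Cohen generics along the iteration is Woodin's surgery, as used in [3] following Merimovich [17]. Pulling a stationary set back to an iterate comes from Hayut and Unger [13] and from [3]. Section 3 adapts the idea of killing "fragile" stationary sets from [7, 20, 2].

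## 2. Standard tools

Smaller conditions are stronger. "$\theta$-closed" and "$\theta$-directed closed" refer to families of size less than $\theta$. The letters $\xi,\eta,\zeta$ denote countable ordinals unless we allow $\omega_1$ explicitly.

### The ground model

We work over a model $V$ with an increasing sequence $\langle\kappa_\xi:\xi<\omega_1\rangle$, with supremum $\kappa$, such that:

* each $\kappa_\xi$ is supercompact, and remains so after any $\kappa_\xi$-directed closed forcing;
* $2^{\kappa_\xi}=\kappa_\xi^+$ for every $\xi$, and GCH holds at and above $\kappa$.

To obtain $V$ from the hypothesis of the Theorem, iterate Laver's preparations [15] for the $\kappa_\xi$ with full support, starting each above the earlier ones. The iteration through stage $\xi$ has size $\kappa_\xi$, the remainder is $\kappa_\xi^+$-directed closed, and the whole iteration has size $\kappa^+$. Both properties follow. (For $2^\kappa=\kappa^{\omega_1}=\kappa^+$, note that only the first stage adds $\omega_1$-sequences.)

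Put
$$\lambda=\kappa^{++},\qquad \mu_0=\omega_1,\qquad \mu_\xi=\sup_{\eta<\xi}\kappa_\eta\ \ (0<\xi\le\omega_1),\qquad \theta_\xi=\mu_\xi^{++}.$$
Thus $\theta_\xi<\kappa_\xi$ and $\theta_{\xi+1}=\kappa_\xi^{++}$. The symbol $\kappa^+$ always means $(\kappa^+)^V$, even in models where this ordinal is collapsed.

### Lifting

An elementary embedding $k:M\to N$ has *width $\le\mu$* if every element of $N$ belongs to $k(z)$ for some $z\in M$ with $|z|^M\le\mu$.

**Fact 1** ([6, Proposition 15.1]). *If $k$ has width $\le\mu$ and $G$ is $M$-generic for a $\mu^+$-closed forcing of $M$, then $k[G]$ generates an $N$-generic filter. Hence $k$ lifts to $M[G]$, and the lift has width $\le\mu$.*

### Covering

Let $M\subseteq N$ be inner models of ZFC, and let $\theta$ be regular and uncountable in $M$. Say that $M$ *$\theta$-covers* $N$ if for every $f:\gamma\to\mathrm{Ord}$ in $N$ there is $\varphi\in M$ such that
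$$f(\alpha)\in\varphi(\alpha)\quad\text{and}\quad|\varphi(\alpha)|^M<\theta\qquad\text{for all }\alpha<\gamma.$$
This holds whenever $N$ is contained in a $\theta$-c.c. extension of $M$.

For a set of ordinals $Y$, let $M[Y]$ be the least inner model of ZFC that includes $M$ and contains $Y$. It exists whether or not $Y$ is generic. We use the same notation for objects coded by sets of ordinals.

**Fact 2** (Bukovský [4]; see [10, Section 2]). *If $M$ $\theta$-covers $M[Y]$, then $M[Y]$ is a generic extension of $M$ by a $\theta$-c.c. poset.*

If also $Y\subseteq\theta$ and $M\models\theta^{<\theta}=\theta$, then *the poset and a name for $Y$ can be taken in $H(\theta^+)^M$.* Indeed, pass to the complete Boolean subalgebra generated by the values $\|\alpha\in\dot Y\|$. By the chain condition it has size at most $\theta^{<\theta}$.

### Reflection after a Lévy collapse

The next lemma is the classical argument of Baumgartner [1] and Magidor [16]; see also [9].

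**Lemma 3.** *Let $\sigma$ be supercompact, $\chi<\sigma$ regular and uncountable, $Q$ a poset of size less than $\chi$, and $\Lambda$ an ordinal of cofinality $\sigma^{++}$. In an extension by $\mathrm{Col}(\chi,{<}\sigma)\times Q$, let $S_n$ $(n<\omega)$ be stationary subsets of $\Lambda$ whose points have ground-model cofinality less than $\chi$. Then they reflect simultaneously at an ordinal of ground-model cofinality less than $\sigma$.*

*Proof.* The set $S_n$ is the union of the ground-model sets
$$\{\delta:\operatorname{cf}\delta<\chi,\ p\Vdash\delta\in\dot S_n\}$$
for $p$ in the generic filter. The forcing has size $\sigma$, so one of these sets is stationary. By the $\sigma$-c.c., there is a ground-model family $\mathcal T$ of fewer than $\sigma$ stationary subsets of $\Lambda\cap\operatorname{cof}({<}\chi)$ such that each $S_n$ includes a member of $\mathcal T$.

Let $i$ be a $\sigma^{++}$-supercompactness embedding. The family $i(\mathcal T)=i[\mathcal T]$ reflects simultaneously at $\sup i[\Lambda]$. This ordinal has cofinality $\sigma^{++}<i(\sigma)$, and $(\sigma^+)^\chi=\sigma^+$. By elementarity, $\mathcal T$ reflects simultaneously at some $\gamma$ with $\operatorname{cf}\gamma=\tau^+<\sigma$ and $\tau^\chi=\tau$.

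For such $\tau$, any $\chi$-closed forcing preserves the stationarity of any $T\subseteq\tau^+\cap\operatorname{cof}({<}\chi)$. To see this, let $p$ force that $\dot C$ is a club. Take a continuous increasing chain $\langle Z_\alpha:\alpha<\tau^+\rangle$ of elementary submodels of size $\tau$, containing the forcing, $p$ and $\dot C$, with ${}^{<\chi}Z_\alpha\subseteq Z_{\alpha+1}$. Choose a limit $\delta\in T$ with $Z_\delta\cap\tau^+=\delta$. Then $Z_\delta$ is closed under sequences of length less than $\operatorname{cf}\delta$. So there is a descending $\operatorname{cf}\delta$-sequence of conditions in $Z_\delta$, below $p$, forcing cofinally many ordinals below $\delta$ into $\dot C$. A lower bound forces $\delta\in\dot C$.

Thus $\mathcal T$ still reflects at $\gamma$ after the collapse, where $\operatorname{cf}\gamma=\chi$. Since $|Q|<\chi$, this remains true after forcing with $Q$. ∎

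## 3. A closed forcing

Let $\mathbb F_\xi$ be the poset of partial functions from $\lambda$ to $\kappa_\xi$ of size at most $\kappa_\xi$. Put
$$\mathbb A_\xi=\mathrm{Col}(\theta_\xi,\kappa^+)\times\mathbb F_\xi .$$
This poset is $\theta_\xi$-directed closed. We enlarge the product of the $\mathbb A_\xi$ so as to diagonalize the clubs added by its tails.

**Proposition 4.** *There are a set $B$ of size $\lambda$, preorders $\le_\xi$ on $B$, and maps $b\mapsto a^b_\xi\in\mathbb A_\xi$ with the following properties. Write $B^\xi=(B,\le_\xi)$, and write $\Vdash_\xi$ for its forcing relation.*

**(a)** *$B^\xi$ is $\theta_\xi$-directed closed and $\lambda$-c.c.*

**(b)** *The identity $B^\xi\to B^\eta$ is a projection for $\xi\le\eta$. The map $b\mapsto(a_\xi^b,b)$ is a projection $B^\xi\to\mathbb A_\xi\times B^{\xi+1}$.*

**(c)** *Let $\dot C_\xi$ be a $B^\xi$-name for a club in $\kappa^+$, for each $\xi$. Then there is a map $D$ from $B$ to the closed bounded subsets of $\kappa^+$ such that:*

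* *if $b'\le_\xi b$ for some $\xi$, then $D(b')$ end-extends $D(b)$;*
* *for each $\gamma<\kappa^+$, the conditions with $D(b)\not\subseteq\gamma$ are $\le_0$-dense;*
* *if $\delta\in D(b)$, then $b\Vdash_\xi\delta\in\dot C_\xi$ for all sufficiently large $\xi$.*

*Proof.* We define $B_\alpha$ and its preorders by recursion on $\alpha\le\lambda$, and put $B=B_\lambda$. Fix a list of $H(\lambda)$ of length $\lambda$ in which each element occurs cofinally often. If entry $\beta$ is a sequence $\langle\dot C^\beta_\xi:\xi<\omega_1\rangle$ of $(B_\beta,\le_\xi)$-names for clubs in $\kappa^+$, we use it at stage $\beta$. Otherwise, let each $\dot C^\beta_\xi$ name $\kappa^+$.

A condition in $B_\alpha$ is a triple $b=(\langle a_\xi\rangle_{\xi<\omega_1},\langle x_\xi\rangle_{\xi<\omega_1},d)$ satisfying the following.

1. $a_\xi\in\mathbb A_\xi$, and $d$ is a partial function from $\alpha$ to the nonempty closed bounded subsets of $\kappa^+$.
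2. $x_\xi\subseteq\operatorname{dom}d$ and $|x_\xi|<\theta_\xi$. Each $\beta\in\operatorname{dom}d$ lies in $x_\xi$ for all sufficiently large $\xi$.
3. For $\beta<\alpha$, the restriction $b{\restriction}\beta=(\langle a_\xi\rangle,\langle x_\xi\cap\beta\rangle,d{\restriction}\beta)$ is in $B_\beta$.
4. If $\beta\in x_\xi$, then $b{\restriction}\beta\Vdash_\xi\max d(\beta)\in\dot C^\beta_\xi$.
5. If $\delta\in d(\beta)$, then $b{\restriction}\beta\Vdash_\xi\delta\in\dot C^\beta_\xi$ for all sufficiently large $\xi$.

Call $(a_\xi,x_\xi)$ *row $\xi$* of $b$. Put $b'\le_\xi b$ if

* $a'_\eta\le a_\eta$ and $x'_\eta\supseteq x_\eta$ for all $\eta\ge\xi$, and
* $d'(\beta)$ end-extends $d(\beta)$ for all $\beta\in\operatorname{dom}d$.

For $\xi\le\eta$, the relation $\le_\xi$ is contained in $\le_\eta$. So $\le_\xi$-extensions preserve whatever is $\Vdash_\eta$-forced. By induction on $\alpha$, it follows that two operations yield conditions.

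*Resetting.* In the rows $\xi<\eta$, replace $a_\xi$ by any member of $\mathbb A_\xi$ and replace $x_\xi$ by $\emptyset$. The result is $\le_\eta$-equivalent to $b$.

*Gluing.* Replace $b{\restriction}\beta$ by some $e\le_0b{\restriction}\beta$ in $B_\beta$. The result is $\le_0b$.

**Step 1: closure.** Let $Z\subseteq B_\alpha$ be $\le_\xi$-directed, with $|Z|<\theta_\xi$. Define $b$ by taking unions in the rows $\eta\ge\xi$ and making the lower rows trivial. Let $d(\beta)$ be the closure of $\bigcup_{z\in Z}d^z(\beta)$, whenever this union is nonempty.

Inductively, each $b{\restriction}\beta$ is a condition that is $\le_\xi z{\restriction}\beta$ for all $z\in Z$. Suppose $\beta\in x_\eta$. By directedness,
$$\max d(\beta)=\sup\{\max d^z(\beta):z\in Z,\ \beta\in x^z_\eta\}.$$
The condition $b{\restriction}\beta$ forces each ordinal on the right into the closed set $\dot C^\beta_\eta$. This gives clause 4. Clause 5 follows, since the only possible new point of $d(\beta)$ is its maximum. Thus $b$ is a lower bound for $Z$.

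**Step 2: projections.** We prove the following statements about $B_\alpha$ by induction on $\alpha$.

* **(i)** For $\beta<\alpha$ and $\gamma<\kappa^+$, the conditions with $\beta\in\bigcap_\xi x_\xi$ and $\max d(\beta)>\gamma$ are $\le_0$-dense.
* **(ii)$_\eta$** If $b'\le_\eta b$, there is $b''$ with $b''\le_0b$ and $b''\le_\eta b'$.
* **(iii)$_\eta$** For $y\in[\alpha]^{<\theta_\eta}$, the conditions with $y\subseteq x_\eta$ are $\le_0$-dense.

For (i), fix $b$. By (ii) for $B_\beta$, the identity projects $(B_\beta,\le_0)$ onto every $(B_\beta,\le_\xi)$. So a $(B_\beta,\le_0)$-generic filter interprets all the clubs $\dot C^\beta_\xi$. Their intersection is a club, since $\kappa^+$ retains cofinality greater than $\omega_1$ by Step 1.

Choose $e\le_0b{\restriction}\beta$ forcing into this intersection some $\delta$ above $\gamma$ and above all members of $d(\beta)$, if that is defined. By (ii) again, $e\Vdash_\xi\delta\in\dot C^\beta_\xi$ for every $\xi$. Glue $e$ into $b$, add $\delta$ to $d(\beta)$, and add $\beta$ to every $x_\xi$. Every restriction of $b$ has only been $\le_0$-extended, so the result is a condition. This proves (i).

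We prove (ii) and (iii) together by induction on $\eta$. For (ii)$_\eta$, reset each row $\zeta<\eta$ of $b'$ to $(a^b_\zeta,\emptyset)$. By (iii)$_\zeta$ for $\zeta<\eta$ and the countable closure of $\le_0$, the result has a $\le_0$-extension $b''$ with $x^b_\zeta\subseteq x''_\zeta$ for all $\zeta<\eta$. This $b''$ is as required.

For (iii)$_\eta$, fix $b$. By (i) and the $\theta_\eta$-closure of $\le_\eta$, there is $b'\le_\eta b$ with $y\subseteq x'_\eta$. Now apply (ii)$_\eta$.

Statement (ii) gives the first part of (b). For the second, let $a\le a^b_\xi$ and $b'\le_{\xi+1}b$. Strengthen $a^b_\xi$ to $a$ in $b$, and apply (ii)$_{\xi+1}$.

**Step 3: chain condition.** A condition uses at most $\kappa$ coordinates below $\lambda$, counting $\operatorname{dom}d$ and the domains of its $\mathbb F_\xi$-parts. Given $\lambda$ conditions, apply the $\Delta$-system lemma to these sets of coordinates, using $2^\kappa=\kappa^+$. We find two conditions that have the same collapse parts and agree in every component on their common coordinates. By induction on restrictions, their componentwise union is a condition $\le_0$-below both. This completes (a).

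**Step 4: bookkeeping.** By (ii) and gluing, any $e\le_\xi b{\restriction}\beta$ in $B_\beta$ is $\le_\xi$-compatible with $b$. Hence $(B_\beta,\le_\xi)$ is a complete suborder of $B^\xi$.

In (c) we may take the names to be nice. By the chain condition, their sequence belongs to $H(\lambda)$ and mentions only conditions from some $B_\alpha$ with $\alpha<\lambda$. It is therefore used at some stage $\beta$. Put $D(b)=d^b(\beta)$, or $D(b)=\emptyset$ if this is undefined. The definition of the order, statement (i) and clause 5 give (c). ∎

Fix a $V$-generic filter $H\subseteq B^0$, and let $H_\xi\subseteq B^\xi$ be the induced generic filters. The rest of the construction takes place in $V[H]$. Note that **every $\omega_1$-sequence of elements of $V$ that lies in $V[H]$ belongs to $V$.**

## 4. One ultrapower

By supercompactness and $2^\lambda=\lambda^+$, fix in $V$ a $(\kappa_\xi,\lambda^+)$-extender $E_\xi$ for each $\xi$, with ultrapower $j_\xi:V\to\mathrm{Ult}_\xi$, such that:

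* $\operatorname{crit}j_\xi=\kappa_\xi$ and $j_\xi(\kappa_\xi)>\lambda^+$;
* $H(\lambda^+)\subseteq\mathrm{Ult}_\xi$, and $\mathrm{Ult}_\xi$ is closed under $\kappa_\xi$-sequences in $V$;
* each element of $\mathrm{Ult}_\xi$ is $j_\xi(f)(\alpha)$ for some $f:\kappa_\xi\to V$ and $\alpha<\lambda^+$.

The embedding has width $\le\kappa_\xi$. By Fact 1 it lifts to $j_\xi:V[H_{\xi+1}]\to\mathrm{Ult}_\xi[j_\xi(H_{\xi+1})]$.

**Lemma 5.** *The following objects exist.*

1. *In $V[H_\xi]$, a surjection $c_\xi:\theta_\xi\to\kappa^+$.*
2. *In $V$, a function $g_\xi$ that is generic over $\mathrm{Ult}_\xi$ for $\mathrm{Col}(\lambda^{++},{<}j_\xi(\kappa_\xi))^{\mathrm{Ult}_\xi}$.*
3. *In $V[H_\xi]$, a function $F_\xi:j_\xi(\lambda)\to j_\xi(\kappa_\xi)$ that is generic for $j_\xi(\mathbb F_\xi)$ over $\mathrm{Ult}_\xi[j_\xi(H_{\xi+1})]$ and satisfies*
$$F_\xi(j_\xi(\alpha))=\alpha\qquad(\alpha<\lambda).$$

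*Proof.* Write $j=j_\xi$. Proposition 4(b) gives $c_\xi$. It also gives a function $h\in V[H_\xi]$ that is $\mathbb F_\xi$-generic over $V[H_{\xi+1}]$.

For (2), each maximal antichain of the collapse in $\mathrm{Ult}_\xi$ has the form $j(f)(\alpha)$, with $f:\kappa_\xi\to V_{\kappa_\xi}$ and $\alpha<\lambda^+$. For a fixed $f$, closure of the collapse in $\mathrm{Ult}_\xi$ lets us meet all these antichains with one extension. There are only $\kappa_\xi^+$ functions $f$, and the collapse is $\kappa_\xi^+$-closed in $V$. So a descending sequence of length $\kappa_\xi^+$ generates a generic filter.

For (3), obtain $F_\xi$ from $\bigcup\{j(p):p\in\mathbb F_\xi,\ p\subseteq h\}$ by changing the value at $j(\alpha)$ to $\alpha$, for every $\alpha<\lambda$. Let $O$ be a dense open subset of $j(\mathbb F_\xi)$ in $\mathrm{Ult}_\xi[j(H_{\xi+1})]$. By the width of $j$ and the $\kappa_\xi^+$-closure of $\mathbb F_\xi$, there is a dense open $O_0\in V[H_{\xi+1}]$ with $j(O_0)\subseteq O$.

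Call $p$ *robust* if every condition obtained from $p$ by changing fewer than $\kappa_\xi$ values lies in $O_0$. Robust conditions are dense. Indeed, a given $p$ admits at most $\kappa_\xi$ such changes. By closure it has an extension that lands in $O_0$ after any one of them. Repeat this $\kappa_\xi$ times and take the union.

Choose a robust $p\subseteq h$. The function $F_\xi{\restriction}\operatorname{dom}j(p)$ differs from $j(p)$ only on $j[\operatorname{dom}p]$, a set of size at most $\kappa_\xi<j(\kappa_\xi)$. So it belongs to $\mathrm{Ult}_\xi$ by closure, and to $j(O_0)$ by elementarity. ∎

Fix in $V$ a sequence of such $g_\xi$, and sequences of $B^\xi$-names $\dot c_\xi$ and $\dot F_\xi$ for the other two objects.

## 5. The model

### The iteration

In $V$, form the linear iteration $\langle M_\xi,J_{\eta,\xi}:\eta\le\xi\le\omega_1\rangle$, where
$$M_0=V,\qquad J_\xi=J_{0,\xi},\qquad M_{\xi+1}=\mathrm{Ult}(M_\xi,J_\xi(E_\xi)),$$
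with direct limits at limit stages. As for any linear iteration by countably complete extenders, the models are well-founded, and the iteration from stage $\eta$ on is definable in $M_\eta$. Put
$$M=M_{\omega_1},\qquad J=J_{\omega_1},\qquad\lambda_\xi=J_\xi(\lambda),\qquad\sigma_\xi=J_{\xi+1}(\kappa_\xi).$$
Then
$$J_\xi(\kappa_\xi)<\lambda_\xi<\sigma_\xi<J_{\xi+1}(\kappa_{\xi+1})=\operatorname{crit}J_{\xi+1,\omega_1}.$$
So $J(\kappa_\xi)=\sigma_\xi$, and $J(\kappa)=\sup_{\xi<\omega_1}\sigma_\xi=\sup_{\xi<\omega_1}\lambda_\xi$.

For $\xi\le\omega_1$, the embedding $J_\xi$ has width $\le\mu_\xi$. This follows by induction, and the limit case is immediate. An element of $M_{\xi+1}$ belongs to $J_{\xi,\xi+1}(y)$ for some $y\in M_\xi$ of size at most $J_\xi(\kappa_\xi)$. Inductively, $y\in J_\xi(z)$ for a family $z$ of at most $\mu_\xi$ sets, each of size at most $\kappa_\xi$. The given element then belongs to $J_{\xi+1}(\bigcup z)$.

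In particular, $J$ has width $\le\kappa$, so
$$J[\kappa^+]\text{ is cofinal in }J(\kappa^+).\tag{1}$$

### The sets we adjoin

Let $\le_{\omega_1}$ be the union of the preorders $\le_\xi$. We use the same symbols for the images of these preorders. For $\xi\le\omega_1$, put
$$H^*_\xi=\{q\in J_\xi(B):J_\xi(b)\le_\xi q\text{ for some }b\in H\}.$$
For $\xi<\omega_1$, Fact 1 lifts $J_\xi$ to an embedding $V[H_\xi]\to M_\xi[H^*_\xi]$. Let $c^*_\xi,g^*_\xi,F^*_\xi$ be the images of $c_\xi,g_\xi,F_\xi$. By elementarity:

* $c^*_\xi$ maps $J_\xi(\theta_\xi)$ onto $J_\xi(\kappa^+)$;
* $g^*_\xi$ is generic over $M_{\xi+1}$ for $\mathbb L_\xi=\mathrm{Col}(\lambda_\xi^{++},{<}\sigma_\xi)^{M_{\xi+1}}$;
* $F^*_\xi$ is generic over $M_{\xi+1}[H^*_{\xi+1}]$ for $J_{\xi+1}(\mathbb F_\xi)$, and $F^*_\xi(J_{\xi,\xi+1}(\alpha))=\alpha$ for $\alpha<\lambda_\xi$.

The functions $F^*_\xi$ provide the sequences that will violate SCH. For $\alpha<\lambda_{\xi+1}$, let $r_\xi(\alpha)=F^*_\xi(\alpha)$ if this value is below $\lambda_\xi$, and let $r_\xi(\alpha)=0$ otherwise. For $\xi\le\omega_1$, define $t_\xi:\lambda_\xi\to\prod_{\eta<\xi}\lambda_\eta$ by
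$$
\begin{aligned}
t_0(\alpha)&=\emptyset,\\
t_{\xi+1}(\alpha)&=t_\xi(r_\xi(\alpha))^\frown\langle r_\xi(\alpha)\rangle,\\
t_\xi(\alpha)&=\textstyle\bigcup\{t_\eta(\beta):\eta<\xi,\ J_{\eta,\xi}(\beta)=\alpha\}\qquad(\xi\text{ a limit}).
\end{aligned}
$$
Since $r_\xi$ is a left inverse of $J_{\xi,\xi+1}{\restriction}\lambda_\xi$, induction shows that
$$t_\xi(J_{\eta,\xi}(\beta))\text{ extends }t_\eta(\beta)^\frown\langle\beta\rangle\qquad(\eta<\xi).$$
Thus the unions at limit stages are unions of chains. Moreover, $t_{\omega_1}(\alpha)(\eta)=J_{\eta,\omega_1}^{-1}(\alpha)$ for all sufficiently large $\eta$. Hence
$$t_{\omega_1}:J(\lambda)\to{}^{\omega_1}J(\kappa)\text{ is injective.}\tag{2}$$

For $\xi\le\omega_1$, put
$$X_\xi=(\langle c^*_\eta,g^*_\eta:\eta<\xi\rangle,\ t_\xi),\qquad N_\xi=M_\xi[H^*_\xi,X_\xi].$$
By Gödel pairing, $X_\xi$ is coded by a subset of $\lambda_\xi$. **Our model is $W=N_{\omega_1}$.**

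**Lemma 6.** *If $\eta<\xi\le\omega_1$, then $N_\xi\subseteq N_\eta$.*

*Proof.* The iteration from $\eta$ on is definable in $M_\eta$. For $\eta\le\zeta\le\omega_1$, the set $H^*_\zeta$ is the $\le_\zeta$-upward closure of $J_{\eta,\zeta}[H^*_\eta]$. The objects $c^*_\zeta$ and $F^*_\zeta$ are the interpretations of $J_\zeta(\dot c_\zeta)$ and $J_\zeta(\dot F_\zeta)$ by $H^*_\zeta$. So $M_\eta[H^*_\eta]$ contains $H^*_\xi$ and $\langle c^*_\zeta,g^*_\zeta,F^*_\zeta:\eta\le\zeta<\xi\rangle$.

Finally, $N_\eta$ computes $t_\xi$ from $t_\eta$ by the recursion above, since each limit step needs only a final segment of the earlier stages. ∎

### Genericity

The next lemma takes the place of the Prikry property.

**Lemma 7.**

**(A$_\xi$)** *For $\xi\le\omega_1$, the model $M_\xi$ $\lambda_\xi$-covers $N_\xi$.*

**(B$_\xi$)** *For $\xi<\omega_1$, there are a poset $Q_\xi\in M_{\xi+1}$, of size at most $\lambda_\xi$ there, and a filter $G_\xi\subseteq Q_\xi$ such that*
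$$N_{\xi+1}\subseteq K_\xi:=M_{\xi+1}[H^*_{\xi+1}][F^*_\xi][g^*_\xi][G_\xi],$$
*where each of the four objects is generic over the preceding model.*

*Proof.* We use induction on $\xi$. Statement (A$_0$) holds because $N_0=V[H]$ and $B^0$ is $\lambda$-c.c.

*(A$_\xi$) implies (B$_\xi$).* Let $Y\subseteq\lambda_\xi$ code $X_\xi$ and $c^*_\xi$. Then $M_\xi[Y]\subseteq N_\xi$. By Fact 2 and the remark after it, $Y=\dot Y^{G_\xi}$ for an $M_\xi$-generic filter $G_\xi\subseteq Q_\xi$, where
$$Q_\xi,\dot Y\in H(\lambda_\xi^+)^{M_\xi}\subseteq M_{\xi+1}.$$
In particular, $G_\xi$ is generic over the smaller model $M_{\xi+1}$.

We already know that the first two extensions in the definition of $K_\xi$ are generic. They are $\sigma_\xi^+$-closed, so they add no subset of $\mathbb L_\xi$, and $g^*_\xi$ remains generic. The first three extensions are $\lambda_\xi^+$-closed, so they add no subset of $Q_\xi$, and $G_\xi$ remains generic. Finally, $K_\xi$ computes $X_{\xi+1}$ from $Y$, $g^*_\xi$ and $F^*_\xi$.

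*(B$_\xi$) implies (A$_{\xi+1}$).* Each of the four extensions is $\lambda_{\xi+1}$-c.c. For the first, this is Proposition 4(a). The second is $\sigma_\xi^{++}$-c.c., because $2^{\sigma_\xi}=\sigma_\xi^+$ still holds after the first. The last two posets have size at most $\sigma_\xi$.

*(A$_\xi$) at a limit $\xi\le\omega_1$.* Let $f:\gamma\to\mathrm{Ord}$ belong to $N_\xi$. For $\eta<\xi$, Lemma 6 shows that the partial function
$$f_\eta=\{(\alpha,\beta):f(J_{\eta,\xi}(\alpha))=J_{\eta,\xi}(\beta)\}$$
belongs to $N_\eta$. By (A$_\eta$), it is covered by a function $\varphi_\eta\in M_\eta$ whose values have size at most $J_\eta(\kappa^+)$ in $M_\eta$.

Choose $z_\eta\in V$ of size at most $\kappa$ with $\varphi_\eta\in J_\eta(z_\eta)$. We may assume that $z_\eta$ consists of functions whose values have size at most $\kappa^+$. The sequence $\langle z_\eta:\eta<\xi\rangle$ belongs to $V$. Let $z$ be its union, and define in $M_\xi$
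$$\varphi(\alpha)=\bigcup\{\psi(\alpha):\psi\in J_\xi(z),\ \alpha\in\operatorname{dom}\psi\}\qquad(\alpha<\gamma).$$
Then $|\varphi(\alpha)|^{M_\xi}\le J_\xi(\kappa^+)<\lambda_\xi$. Given $\alpha$, choose $\eta<\xi$ such that both $\alpha$ and $f(\alpha)$ lie in the range of $J_{\eta,\xi}$. Then
$$f(\alpha)\in J_{\eta,\xi}(\varphi_\eta)(\alpha)\subseteq\varphi(\alpha).\qquad∎$$

Consequently, $M\subseteq W\subseteq K_\xi$ for every $\xi<\omega_1$. We record three properties of $K_\xi$, computing successor cardinals in $M_{\xi+1}$.

**(K1)** In $M_{\xi+1}[H^*_{\xi+1}]$, the ordinal $J_{\xi+1}(\kappa^+)$ has cofinality $\sigma_\xi^{++}$. This follows by elementarity, since $V[H_{\xi+1}]$ is a $\kappa_\xi^{++}$-closed extension containing $c_{\xi+1}$. The model $K_\xi$ is a $\sigma_\xi^{++}$-c.c. extension of $M_{\xi+1}[H^*_{\xi+1}]$, so it preserves this cofinality.

**(K2)** By indestructibility in $M_{\xi+1}$, the cardinal $\sigma_\xi$ is supercompact in $U_\xi=M_{\xi+1}[H^*_{\xi+1}][F^*_\xi]$. The model $K_\xi$ is an extension of $U_\xi$ by $\mathrm{Col}(\lambda_\xi^{++},{<}\sigma_\xi)\times Q_\xi$.

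**(K3)** In $K_\xi$, the cardinal $\sigma_\xi$ is regular and $2^{\lambda_\xi}<\sigma_\xi$. Indeed, the forcing in (K2) is $\sigma_\xi$-c.c., and every subset of $\lambda_\xi$ in $K_\xi$ has a nice $Q_\xi$-name in $M_{\xi+1}$.

## 6. Cardinal arithmetic in $W$

Put $\sigma=J(\kappa)$ and $\Lambda=J(\kappa^+)$. All models between $M$ and $V[H]$ have the same $\omega_1$.

**Lemma 8.** *The model $W$ is a set-generic extension of $M$. In $W$, the cardinal $\sigma$ is a strong limit, $\sigma=\aleph_{\omega_1}$, $\Lambda=\sigma^+$, and $2^\sigma=\sigma^{++}$.*

*Proof.* By (K3) and $W\subseteq K_\xi$, each $\sigma_\xi$ is a cardinal in $W$, and $W\models2^{\lambda_\xi}<\sigma_\xi$. So $\sigma$ is a strong limit cardinal of cofinality $\omega_1$ in $W$.

The models $M_\xi$ and $M_{\xi+1}$ have the same cardinals up to $\lambda_\xi$. The models $M_{\xi+1}$ and $M$ have the same cardinals up to $\sigma_\xi$. In $W$, the function $c^*_\xi$ collapses those strictly between $J_\xi(\mu_\xi^{++})$ and $\lambda_\xi$. The function $g^*_\xi$ collapses those strictly between $(\lambda_\xi^{++})^M$ and $\sigma_\xi$.

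So each interval $[J_\xi(\mu_\xi),\sigma_\xi)$ contains only finitely many cardinals of $W$. These intervals partition $[\omega_1,\sigma)$, since $J_\xi(\mu_\xi)=\sup_{\eta<\xi}\sigma_\eta$ for $\xi>0$. Hence $\sigma=\aleph_{\omega_1}^W$.

By (1), the map $J_{\xi+1,\omega_1}{\restriction}J_{\xi+1}(\kappa^+)$ is increasing and cofinal in $\Lambda$. It belongs to $K_\xi$, so (K1) gives
$$\operatorname{cf}^W(\Lambda)\ge\operatorname{cf}^{K_\xi}(\Lambda)>\sigma_\xi$$
for every $\xi$. As $\sigma$ is singular, $\operatorname{cf}^W(\Lambda)>\sigma$. Since $\Lambda=(\sigma^+)^M$, we get $\Lambda=(\sigma^+)^W$.

We have $W=M[Y]$ for some $Y\subseteq J(\lambda)$. By (A$_{\omega_1}$) and Fact 2, $W$ is a generic extension of $M$ by a $J(\lambda)$-c.c. poset of size at most $J(\lambda)$. Thus $J(\lambda)=(\sigma^{++})^W$, and counting nice names gives $2^\sigma\le J(\lambda)$ in $W$. The reverse inequality follows from (2). ∎

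## 7. Reflection in $W$

For $S\subseteq\Lambda$ in $W$, define its *traces*
$$S^\xi=\{\delta<J_{\xi+1}(\kappa^+):J_{\xi+1,\omega_1}(\delta)\in S\}\in K_\xi .$$

**Lemma 9.** *If $S$ is stationary in $W$, then $S^\xi$ is stationary in $K_\xi$ for all sufficiently large $\xi$.*

*Proof.* Suppose that the set $I$ of those $\xi$ for which $S^\xi$ is nonstationary in $K_\xi$ is unbounded in $\omega_1$.

Let $\xi\in I$. By the chain condition in (K1), some club $C\in M_{\xi+1}[H^*_{\xi+1}]$ is disjoint from $S^\xi$. By width, $C\in J_{\xi+1}(z)$ for a family $z\in V[H_{\xi+1}]$ of at most $\kappa_\xi$ clubs in $\kappa^+$. In that model $\kappa^+$ has cofinality $\kappa_\xi^{++}$. So $C_{\xi+1}=\bigcap z$ is a club, and
$$J_{\xi+1}(C_{\xi+1})\cap S^\xi=\emptyset.\tag{3}$$

Choose a $B^{\xi+1}$-name $\dot C_{\xi+1}$ for $C_{\xi+1}$ that every condition forces to be a club. At all remaining indices $\eta$, let $\dot C_\eta$ name $\kappa^+$. The sequence of names belongs to $V$. Let $D$ be given by Proposition 4(c), and put
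$$D^*=\bigcup_{q\in H^*_{\omega_1}}J(D)(q)=\bigcup_{b\in H}J(D(b)).$$
The first expression shows that $D^*\in W$. The second is a union of closed sets that form a chain under end-extension, and it is unbounded in $\Lambda$ by genericity and (1). So $D^*$ is a club.

Take $\delta\in S\cap D^*$, and $b\in H$ with $\delta\in J(D(b))$. By Proposition 4(c) and elementarity,
$$J(b)\Vdash_\eta\delta\in J(\dot C_\eta)$$
for all sufficiently large $\eta$. Choose $\xi\in I$ so large that this holds for $\eta=\xi+1$ and that $\delta=J_{\xi+1,\omega_1}(\bar\delta)$ for some $\bar\delta$. By elementarity of $J_{\xi+1,\omega_1}$,
$$J_{\xi+1}(b)\Vdash_{\xi+1}\bar\delta\in J_{\xi+1}(\dot C_{\xi+1}).$$
Since $J_{\xi+1}(b)\in H^*_{\xi+1}$, we get $\bar\delta\in J_{\xi+1}(C_{\xi+1})\cap S^\xi$. This contradicts (3). ∎

**Proof of the Theorem.** In $W$, let $\langle S_n:n<\omega\rangle$ be stationary subsets of $\Lambda$. Every limit ordinal below $\Lambda$ has $M$-cofinality less than $\sigma$. Shrinking $S_n$, we may assume that all its points have the same $M$-cofinality $\rho_n<\sigma$.

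By Lemma 9, choose $\xi$ such that $\rho_n<\lambda_\xi$ and $S_n^\xi$ is stationary in $K_\xi$, for every $n$. Write $k=J_{\xi+1,\omega_1}$. Since $\operatorname{crit}k>\sigma_\xi$, the points of $S_n^\xi$ have cofinality $\rho_n$ in $M_{\xi+1}$, and hence in $U_\xi$.

By (K1) and (K2), Lemma 3 applies over $U_\xi$. So in $K_\xi$ the traces $S_n^\xi$ reflect simultaneously at some $\gamma<J_{\xi+1}(\kappa^+)$ whose cofinality in $U_\xi$ is less than $\sigma_\xi$.

The model $U_\xi$ is a $\sigma_\xi^+$-closed extension of $M_{\xi+1}$. So there is a club $e\subseteq\gamma$ in $M_{\xi+1}$ of order type less than $\sigma_\xi$. Then $k(e)=k[e]$ is a club in $k(\gamma)<\Lambda$. The order isomorphism $k{\restriction}e:e\to k(e)$ belongs to $K_\xi$ and carries $S_n^\xi\cap e$ into $S_n$.

Thus, in $K_\xi$, the ordinal $k(\gamma)$ has uncountable cofinality and every $S_n\cap k(\gamma)$ is stationary. Both statements pass down to $W\subseteq K_\xi$.

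Together with Lemma 8, this shows that $W$ is a set-generic extension of $M$ satisfying both conclusions of the Theorem. So $M$ satisfies the sentence "some poset forces both conclusions". By the elementarity of $J:V\to M$, so does $V$. Since $V$ is a set-generic extension of the original universe, the Theorem follows. ∎
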